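\documentclass[11pt]{amsproc}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Irreducibility and Galois groups of truncations of hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sum_{k\geq0}a_kx^k$ be any hypergeometric series with rational parameters that is not a rational function.
We show that, for a set of positive integers $n$ of density one,
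\[
a_0+a_1x+\cdots+a_nx^n
\]
is irreducible over $\bbQ$ and has Galois group $A_n$ or $S_n$.
\end{abstract}
\maketitle

\section{Introduction}
Let $r,s\geq0$, and let $\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_s\in\bbQ\setminus\{0,-1,-2,\dots\}$.
The \emph{hypergeometric series} with these parameters is the formal power series
\[
f(x)\coloneqq\sum_{k=0}^{\infty}a_kx^k,\qquad a_k\coloneqq\frac{(\alpha_1)_k\cdots(\alpha_r)_k}{(\beta_1)_k\cdots(\beta_s)_k},
\]
where $(\gamma)_k\coloneqq\gamma(\gamma+1)\cdots(\gamma+k-1)$.
Up to a rescaling of $x$, the possible coefficient sequences include
\begin{gather*}
\frac{1}{(b-1)k+1}\binom{bk}{k},\qquad\binom{2k}{k}^b,\qquad\frac{(5k)!}{k!^5},\qquad\frac{(30k)!\,k!}{(15k)!\,(10k)!\,(6k)!},\\
\binom{\gamma}{k},\qquad\frac{1}{(k+1)^b},\qquad\frac{1}{k!^b},\qquad k!
\end{gather*}
for integers $b\geq2$ and $\gamma\in\bbQ\setminus\bbZ$.
Write
\[
P_n(x)\coloneqq\sum_{k=0}^na_kx^k\in\bbQ[x],
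\]
and let $G_n$ be the Galois group of $P_n(x)$ over $\bbQ$, acting on the roots.
Our result is as follows.
\begin{theorem}\label{thm:main}
Suppose that $f(x)$ is not a rational function.
\begin{enumerate}
\item The number of $n\leq N$ for which $P_n(x)$ is reducible over $\bbQ$ is $O_f\bigl(N/(\log N)^{1/3}\bigr)$.
\item The set of $n$ for which $G_n$ is $A_n$ or $S_n$ has natural density one.
\end{enumerate}
\end{theorem}
Some hypothesis on $f$ is needed, because $1+x+\cdots+x^n$ is irreducible only when $n+1$ is prime.
Both groups in (2) can occur with positive density, as the oldest result in the subject shows.
\begin{theorem}[Schur \cite{Schur1929,Schur1930}]
If $a_k=1/k!$, then $P_n(x)$ is irreducible for all $n\geq1$, with $G_n=A_n$ when $4\mid n$ and $G_n=S_n$ when $4\nmid n$.
\end{theorem}
A proof by Newton polygons is due to Coleman \cite{Coleman}.
Monsef Shokri, Shaffaf and Taleb \cite{MST} applied related methods to some other elementary functions.
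The survey \cite{RPM} describes further work, and \cite{NguyenDang} contains recent progress on the parallel problem for Jacobi polynomials.

For a power series $f$ with nonzero rational coefficients, Katz and Rivin \cite[\S1]{KatzRivin} ask about the limiting proportions $S(f)$, $A(f)$ and $\mathcal{N}(f)$ of degrees in which the Galois group of the truncation is symmetric, alternating, or neither.
Theorem~\ref{thm:main} says that $\mathcal{N}(f)=0$ for every series above that is not a rational function.
Two cases were studied recently.
\begin{theorem}[Seki \cite{Seki}]
Every nonconstant truncation of the generating function of the Catalan numbers is irreducible over $\bbQ$.
\end{theorem}
\begin{theorem}[Weinbaum \cite{Weinbaum}]
If $a_k=b!/(k+b)!$ for a fixed integer $b\geq1$, then $G_n=S_n$ for a set of $n$ of density one.
\end{theorem}
For their particular series, these results say more than Theorem~\ref{thm:main} does.
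For general $f$, we do not determine whether the exceptional degrees are finite in number, and we do not decide between $A_n$ and $S_n$.

The proofs of Schur and Weinbaum depend on the factorials in the denominators, and that of Seki depends on a symmetry modulo $p$ special to $\sqrt{1-4x}$.
Neither feature is available in general.
We follow \cite{Seki} in using many primes of size comparable to $n$ at once, but we treat many neighboring truncations together.
These primes produce an auxiliary polynomial that vanishes at the roots of all small factors, and a plane curve that contains all pairs of roots belonging to different large factors.
Their degrees are too low to accommodate many reducible truncations.
The construction is in the spirit of the method of Runge and Sprind\v{z}uk as developed by Bombieri \cite{Bombieri}.
It was suggested by Gallagher's larger sieve \cite{Gallagher} and by the equidistribution of points of small height \cite{Bilu}.

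\section{The toolbox}
From now on, $f$ is fixed and is not a rational function.
Implied constants may depend on $f$ and on any other quantity described as fixed.
Let $M$ be an even positive common denominator of the parameters, and let
\[
R(k)\coloneqq\frac{a_{k+1}}{a_k}=\frac{(k+\alpha_1)\cdots(k+\alpha_r)}{(k+\beta_1)\cdots(k+\beta_s)}.
\]
This rational function is not constant.
To compare $P_m$ with $P_n$ for a given $n<m$, we use the identity
\begin{equation}\label{eq:compare}
P_m(x)=a_nx^n\bigl(T_m(x)-U(x)\bigr),\qquad T_m(x)\coloneqq\sum_{i=1}^{m-n}\frac{a_{n+i}}{a_n}x^i,\quad U(x)\coloneqq-\frac{P_n(x)}{a_nx^n}.
\end{equation}

\subsection{Common roots}
\begin{lemma}\label{lem:common}
There is an $m_0$ such that no number is a root of $P_m$ for three different $m\geq m_0$.
\end{lemma}
\begin{proof}
Choose $m_0$ so that $R$ is positive and strictly monotone on $[m_0,\infty)$.
Suppose that $\xi\in\bbC$ is a root of $P_m$ and $P_{m'}$, where $m_0\leq m<m'$.
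Then $\xi\neq0$ and $\sum_{m<k\leq m'}a_k\xi^k=0$.
Hence $m'\geq m+2$, and the Enestr\"om--Kakeya theorem gives $1/|\xi|\in R([m+1,m'-1])$.
A third index $m''>m'$ would also place $1/|\xi|$ in the disjoint interval $R([m'+1,m''-1])$.
\end{proof}

\subsection{Upper bounds for heights}
Let $h$ denote the absolute logarithmic Weil height; see \cite[Chapter 1]{BombieriGubler}.
We normalize $v_p(p)=1$ and $|\cdot|_p=p^{-v_p(\cdot)}$.
\begin{lemma}\label{lem:height}
Let $\xi$ be a root of $P_m$ of degree $d$ over $\bbQ$.
Then $h(\xi)\ll\log2m$.
If $r\leq s$, then $h(\xi)\ll\log2d$.
\end{lemma}
\begin{proof}
For each parameter $\gamma$, the number $M^k(\gamma)_k$ is a product of distinct nonzero integers of absolute value at most $Ck$, for some integer constant $C$, so it divides $(Ck)!^2$.
Consequently, there is a constant $C'$ with $v_p(a_k)\geq-C'k/p$ for all $k$ and all primes $p$.
As $a_0=1$, every conjugate of $\xi$ in $\overline{\bbQ_p}$ has valuation at most $C'/p$.
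If this valuation is positive, then it is at least $1/d$, and so $p\leq C'd$.
The finite places therefore contribute at most $\sum_{p\leq C'd}C'(\log p)/p\ll\log2d$ to $h(1/\xi)=h(\xi)$.
Every complex conjugate satisfies $|1/\xi|\leq2\max_{1\leq k\leq m}|a_k|^{1/k}$, which is $O(1)$ if $r\leq s$ and $O(m^{r-s})$ if $r>s$.
\end{proof}
\begin{lemma}\label{lem:tail}
Let $n$ be large, let $m=n+L$ with $1\leq L\leq n$, and let $\xi\in\overline{\bbQ}$.
Then
\[
h(T_m(\xi))\leq Lh(\xi)+\begin{cases}O\bigl(L\log(2n/L)\bigr)&\text{if }r=s,\\O(L\log n)&\text{if }r\neq s.\end{cases}
\]
\end{lemma}
\begin{proof}
We have $h(T_m(\xi))\leq Lh(\xi)+\log L+h(a_n:\cdots:a_m)$, and the last term is at most $\sum_{n\leq k<m}h(R(k))\ll L\log n$.

Suppose that $r=s$.
Since $R(k)=1+O(1/k)$, the archimedean contribution to the height of the point $(1:a_{n+1}/a_n:\cdots:a_m/a_n)$ is $O(1)$.
The integers $M(k+\gamma)$, for $n\leq k<m$ and $\gamma$ a parameter, lie in a set $I$ of $L'\asymp L$ consecutive positive integers with largest element $n'\asymp n$.
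The primes dividing $M$ contribute $O(L+\log n)$.
Now let $p\nmid M$, and write $a_{n+i}/a_n$ as a quotient of products of these integers.
For each power $p^j$, the numbers of factors divisible by $p^j$ in the numerator and in the denominator differ by at most $r$, and both are zero unless $I$ contains a multiple of $p^j$.
If $I$ contains such a multiple and $p^j>L'$, then $p^j$ contributes $1$ to $v_p\binom{n'}{L'}$ in Legendre's formula.
These primes thus contribute at most
\[
r\sum_{p^j\leq L'}\log p+r\log\binom{n'}{L'}\ll L\log(2n/L).\qedhere
\]
\end{proof}

\subsection{A long edge of the Newton polygon}\label{sec:edge}
Let $p=Mq+1$ be a large prime, and put $e(k)\coloneqq v_p(a_k)$ for $0\leq k\leq O(p)$.
For a parameter $\gamma$, the integer $M(k+\gamma)$ is not divisible by $p^2$.
It is divisible by $p$ exactly when $k=uq+(u/M-\gamma)$ for a positive integer $u\equiv M\gamma\pmod M$.
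It follows that $e(k)=O(1)$, and that $e$ is constant on each interval $[uq,(u+1)q]$ after $O(1)$ terms are removed at its ends.
We call these shortened intervals \emph{plateaus}.
Moreover, $e(uq+u')$ is independent of $p$ for fixed integers $u$ and $u'$, and
\[
e(k+p)=e(k)+r-s.
\]
Thus $e(k)-\mu k$ has period $p$, where $\mu\coloneqq(r-s)/p$.
Let $\cL$ be the highest line of slope $\mu$ that has no point $(k,e(k))$ below it.
We shall choose an index
\[
\kappa=uq+u',
\]
with integers $u\geq1$ and $u'$ independent of $p$, such that $(\kappa,e(\kappa))$ lies on $\cL$.

First let $r\neq s$.
The values of $e(k)-\mu k$ in one period are distinct modulo $1$, so exactly one point in each period lies on $\cL$.
Let $\kappa$ be the index of this point in $[p,2p)$.
Since $e(k)-\mu k$ is strictly monotone on each plateau, $\kappa$ is one of boundedly many candidates $uq+u'$.
The value at each candidate has the form $A+A'/p$ with constants $A$ and $A'$, so the same candidate is minimal for all large $p$.

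Next let $r=s$, so that $\cL$ is horizontal.
Some plateau lies above $\cL$.
Otherwise $e\geq0$ and $e$ vanishes on every plateau, because it vanishes on the first one.
Each class modulo $\bbZ$ then contains as many $\alpha_i$ as $\beta_j$, and so $a_k$ is a rational function of $k$ with zeros and poles in $M^{-1}\bbZ$.
A pole would give a negative value of $e$.
Hence $a_k$ is a polynomial in $k$, and $f$ is rational, contrary to our assumption.
By periodicity, we may take a plateau beyond $p$ that lies above $\cL$.
Let $u_0q+u_0'$ be the last index before it whose point lies on $\cL$.
We put
\[
u\coloneqq u_0+Mt,\qquad u'\coloneqq u_0'+t,
\]
where $t\geq0$ is a fixed integer at our disposal.
This translates the index by $tp$.

We call $p$ \emph{admissible} for $m$ if $q/4\leq m-\kappa\leq q/2$ and if, in the case $r=s$, the number $m-\kappa$ is prime to $r!$.
We then define an integer $\ell$ and a set $X_p(m)$ of roots of $P_m$ in $\overline{\bbQ_p}$ by
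\begin{alignat*}{3}
\ell&\coloneqq p,&\qquad X_p(m)&\coloneqq\{\xi:P_m(\xi)=0,\ |\xi|_p=p^{\mu}\}&\qquad&\text{if }r\neq s,\\
\ell&\coloneqq m-\kappa,&X_p(m)&\coloneqq\{\xi:P_m(\xi)=0,\ |\xi|_p>1\}&&\text{if }r=s.
\end{alignat*}
Note that $p\asymp m$ and $q/4\leq\ell<m$.
\begin{lemma}\label{lem:edge}
Let $p$ be admissible for $m$.
Then $X_p(m)$ consists of $\ell$ simple roots, which form one orbit of the inertia group at $p$.
Every root $\xi$ of $P_m$ satisfies $|\xi|_p\leq p^{O(1/p)}$.
If $r\neq s$, then all other inertia orbits have fewer than $p$ elements.
\end{lemma}
\begin{proof}
If $r\neq s$, the Newton polygon of $P_m$ has an edge on $\cL$ from $\kappa-p$ to $\kappa$, and the parts to its left and to its right are each shorter than $p$.
If $r=s$, then $e(k)>e(\kappa)$ for $\kappa<k\leq m$, and apart from the first $O(1)$ of these indices we have $e(k)=e(\kappa)+w$ with $1\leq w\leq r$.
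Hence the only edge of positive slope runs from $\kappa$ to $m$ and has slope $w/\ell$.
In both cases, $X_p(m)$ corresponds to an edge of length $\ell$ whose slope has denominator $\ell$ in lowest terms.
The corresponding factor is irreducible over the maximal unramified extension $\bbQ_p^{\mathrm{ur}}$.
Finally, $e$ is bounded and is constant on $[m-q/5,m]$, so the largest slope is at most $O(1/p)$.
\end{proof}
\begin{lemma}\label{lem:primes}
Fix an integer $B\geq r+2$ and a residue class $b$ modulo $B!$.
For a suitable fixed $t$, a small constant $c>0$ and every large $n$, there is a set $\cP$ of primes with $q/4\leq n-\kappa\leq q/3$ such that
\[
\log\Pi\gg n,\qquad\text{where }\Pi\coloneqq\prod_{p\in\cP}p.
\]
If $n\leq m\leq(1+c)n$ and $m\equiv b\pmod{B!}$, then each $p\in\cP$ is admissible for $m$, and $\ell$ is prime to $B!$.
\end{lemma}
\begin{proof}
If $r=s$, choose $t$ so that $b-u'\equiv1\pmod{B!}$.
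In either case, let $\cP$ consist of all primes $p\equiv1\pmod{M\cdot B!}$ with $q/4\leq n-\kappa\leq q/3$.
The lower bound follows from the prime number theorem for arithmetic progressions.
For small $c$ we have $q/4\leq m-\kappa\leq q/2$.
If $r=s$, then $\ell\equiv1\pmod{B!}$, and otherwise $\ell=p>B$.
\end{proof}

\section{Reduction to a vanishing statement}\label{sec:reduction}
A partition of the set of roots of $P_m$ is \emph{stable} if $G_m$ permutes its parts.
The heart of the argument is the following statement, whose proof we defer to Section~\ref{sec:claim}.
\begin{claim}[Forced vanishing]\label{claim}
Fix an integer $B\geq r+2$.
There are constants $c,C>0$ with the following property.
Let $n$ be large and $1\leq H\leq(\log n)^2$, and assume that $H\geq\log n$ if $r\neq s$.
Then there are nonzero polynomials $F_1\in\bbQ[x]$ and $F_2\in\bbQ[x,y]$, of degree at most $CHn$ in each variable, such that for every $m$ with $n<m\leq n+cn/H$ the following hold.
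\begin{enumerate}
\item $F_1(\xi)=0$ for every root $\xi$ of $P_m$ of height at most $H$ and degree at most $cn$.
\item $F_2(\xi_1,\xi_2)=0$ whenever $\xi_1$ and $\xi_2$ have height at most $H$ and lie in different parts of a stable partition of the roots of $P_m$ into at most $B$ parts.
\end{enumerate}
\end{claim}

\subsection{Small factors}
\begin{proposition}\label{prop:small}
There is a constant $c_1>0$ such that $P_m$ has a root of degree at most $c_1N$ for only $O\bigl(N/(\log N)^{1/3}\bigr)$ integers $m\in(N,2N]$.
\end{proposition}
\begin{proof}
Let $c_1$ be the constant $c$ of Claim~\ref{claim} for $B=r+2$.
Consider roots whose degree is at most $c_1N$ and lies in $[d,2d)$.
By Lemma~\ref{lem:height}, we may apply the claim to them with $H\asymp\log2d$ if $r=s$, and with $H\asymp\log N$ if $r\neq s$.
Cover $(N,2N]$ by $O(H)$ intervals $(n,n+c_1n/H]$ with $N\leq n\leq2N$.
In one interval, each $m$ with such a root supplies at least $d$ zeros of $F_1$, and each zero is supplied at most twice by Lemma~\ref{lem:common}.
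The total number of these $m$ is therefore $O(NH^2/d)$.
Put
\[
d_0\coloneqq(\log N)^{2/5}\quad\text{if }r=s,\qquad d_0\coloneqq(\log N)^3\quad\text{if }r\neq s.
\]
Summing over powers of two $d\geq d_0/2$ gives the required bound for roots of degree greater than $d_0$.
It remains to treat roots of degree at most $d_0$.

If $r=s$, their minimal polynomials over $\bbZ$ have coefficients of size $\exp(O(d_0\log d_0))$ by Lemma~\ref{lem:height}.
There are only $\exp(O(d_0^2\log d_0))=N^{o(1)}$ such numbers, and we conclude by Lemma~\ref{lem:common}.

If $r<s$, then by Lemma~\ref{lem:height} each such root has a complex conjugate $\xi$ with $|\xi|\leq\varrho$, where $\varrho$ is a fixed positive power of $\log N$.
We have $|a_k|\leq e^{O(k)}/k!$ and $P_N(\xi)=-\sum_{N<k\leq m}a_k\xi^k$.
Hence
\begin{equation}\label{eq:near}
|\xi|\leq\varrho,\qquad|P_N(\xi)|\leq e^{-\sqrt N},
\end{equation}
and $|P_N(x)|\leq e^{O(\varrho)}$ for $|x|\leq2\varrho$.

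If $r>s$, choose a prime $p\asymp(\log N)^6$.
Counting multiples of powers of $p$ gives
\begin{equation}\label{eq:growth}
v_p(a_{k+j}/a_k)=\frac{(r-s)j}{p-1}+O(\log N)\qquad(0\leq k\leq k+j\leq2N).
\end{equation}
Discard the $O(N/\log N)$ values of $m$ for which $v_p(k+\alpha_i)>0$ for some $i$ and some $k$ with $m-p/\log N\leq k<m$.
For the remaining $m$, we have $v_p(a_m/a_{m-j})\leq0$ when $j\leq p/\log N$.
Together with \eqref{eq:growth}, this shows that all slopes of the Newton polygon of $P_m$ are at most $O((\log N)^2/p)<1/d_0$.
A root $\xi$ of degree at most $d_0$ thus has $|\xi|_p\leq1$.
By \eqref{eq:growth}, it satisfies \eqref{eq:near} for the $p$-adic absolute value with $\varrho=1$, and $|a_k|_p<1$ for $(\log N)^8<k\leq N$.

In the last two cases, suppose that $Z\coloneqq\lceil(\log N)^A\rceil$ distinct numbers $\xi$ arise in this way, where $A$ is a large constant.
By Liouville's inequality, their mutual distances are at least $\exp(-(\log N)^{O(1)})$.
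Let $S$ be the polynomial of degree less than $Z$ that agrees with $P_N$ at these points.
By \eqref{eq:near} and Lagrange's formula, its coefficients have absolute value at most $e^{-\sqrt N/2}$.
Now $P_N-S$ has $Z$ zeros in the disc $|x|\leq\varrho$.
But Jensen's formula allows only $O(\varrho)$ zeros if $r<s$, and the Newton polygon allows only $(\log N)^8$ zeros if $r>s$.
So fewer than $Z$ numbers arise, and by Lemma~\ref{lem:common} they account for fewer than $2Z$ values of $m$.
\end{proof}

\subsection{Large factors and large blocks}
Call $m$ \emph{$B$-split} if the roots of $P_m$ have a stable partition into at least two parts, each with at least $m/B$ elements.
\begin{proposition}\label{prop:large}
For each fixed integer $B\geq r+2$, only $O((\log N)^5)$ integers $m\in(N,2N]$ are $B$-split.
\end{proposition}
\begin{proof}
Let $N\leq n\leq2N$.
By Lemma~\ref{lem:height}, we can choose $H\asymp\log N$, with $H\geq\log n$, that bounds the heights of all roots of all $P_m$ with $m\leq4N$.
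Let $c$, $C$ and $F_2$ be given by Claim~\ref{claim}, where we may assume that $C\geq1$, and put
\[
E\coloneqq\lceil17B^2CH\rceil,\qquad L\coloneqq\left\lfloor\frac{n}{4BE^3}\right\rfloor\leq\frac{cn}{H}.
\]
It is enough to show that $(n,n+L]$ contains fewer than $E^2$ integers that are $B$-split, since $O(E^3)$ such intervals cover $(N,2N]$.
Suppose that it contains a set $J$ of $E^2$ of them.

Consider the determinant
\[
\Delta(x,y)\coloneqq\det\bigl(T_m(x)^iT_m(y)^j\bigr),
\]
with rows indexed by $m\in J$ and columns by $0\leq i,j<E$.
After the substitution $y=x^E$, its entries have degrees $(m-n)(i+Ej)$.
The numbers $m-n$ are distinct, and so are the numbers $i+Ej$.
By the rearrangement inequality, exactly one term in the expansion of the determinant has maximal degree.
Hence $\Delta\neq0$.
For $0\leq i,j\leq E$, Cramer's rule gives a polynomial
\[
\Theta_{ij}(x,y,z,w)=\Delta(x,y)z^iw^j-\sum_{0\leq i',j'<E}\Delta_{ij}^{i'j'}(x,y)z^{i'}w^{j'}
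\]
that vanishes identically under $(z,w)=(T_m(x),T_m(y))$ for every $m\in J$.
Here $\Delta$ and all $\Delta_{ij}^{i'j'}$ have degree at most $E^3L\leq n/(4B)$ in each variable.
The polynomials
\[
\Theta_{ij}^*(x,y)\coloneqq(xy)^{En}\,\Theta_{ij}\bigl(x,y,U(x),U(y)\bigr)
\]
have degree at most $2En$ in each variable.
By \eqref{eq:compare}, they vanish at every pair of roots of $P_m$, for every $m\in J$.

We next show that the $\Theta_{ij}^*$ have only finitely many common zeros in $\Omega\coloneqq\{(x,y)\in\bbC^2:xy\Delta(x,y)\neq0\}$.
Fix $(x,y)\in\Omega$, and let $\mathbf v(z,w)$ be the nonzero vector $(z^iw^j)_{0\leq i,j<E}$.
The equations $\Theta_{ij}=0$ with $1\leq i\leq E$ and $0\leq j<E$ can be written as $z\mathbf v(z,w)=\mathbf A\mathbf v(z,w)$, where the square matrix $\mathbf A$ depends only on $(x,y)$.
Since $\Delta(x,y)\neq0$, the vectors $\mathbf v(T_m(x),T_m(y))$ with $m\in J$ form a basis of eigenvectors of $\mathbf A$, with eigenvalues $T_m(x)$.
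If $(x,y)$ is a common zero, then $U(x)$ is also an eigenvalue, and so $P_m(x)=0$ for some $m\in J$.
In the same way, $y$ lies in a finite set.

Some linear combination $\Theta^*$ of the $\Theta_{ij}^*$ therefore vanishes on no irreducible component of the curve $F_2=0$ that meets $\Omega$.
By B\'ezout's theorem on $\bbP^1\times\bbP^1$, the polynomials $F_2$ and $\Theta^*$ have at most $4CHEn^2$ common zeros in $\Omega$.

For $m\in J$, let $Y$ and $Y'$ be two parts of a partition that makes $m$ $B$-split.
Both $F_2$ and $\Theta^*$ vanish on $Y\times Y'$, while $\Delta$ vanishes at no more than
\[
\frac{n}{4B}\bigl(|Y|+|Y'|\bigr)\leq\frac12|Y||Y'|
\]
of these points.
Each $m\in J$ thus gives at least $n^2/(2B^2)$ common zeros in $\Omega$, and by Lemma~\ref{lem:common} no point occurs for three values of $m$.
We obtain $E^2n^2/(4B^2)\leq4CHEn^2$, which contradicts the choice of $E$.
\end{proof}

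Suppose now that $m\in(N,2N]$, that $P_m$ is reducible, and that all its roots have degree greater than $c_1N$.
By Lemmas~\ref{lem:edge} and~\ref{lem:primes}, $P_m$ has a simple root, so it has at least two distinct monic irreducible factors.
The root sets of its irreducible factors show that $m$ is $B$-split for any $B\geq2/c_1$.
Summing the bounds of Propositions~\ref{prop:small} and~\ref{prop:large} over dyadic intervals, we see that Claim~\ref{claim} implies Theorem~\ref{thm:main}~(1).

\section{Proof of the vanishing statement}\label{sec:claim}
It is enough to construct $F_1$ and $F_2$ for the integers $m$ in one residue class $b$ modulo $B!$, since we may then take the products over all classes.
Let $\cP$ and $\Pi$ be as in Lemma~\ref{lem:primes}.
Throughout this section, $m\equiv b\pmod{B!}$ and $n<m\leq n+cn/H$, where $c$ is sufficiently small.

\subsection{Local equations}
At each prime of $\cP$, the roots outside $X_p(m)$ satisfy an equation that is independent of $m$ and whose degree in $x$ is appreciably less than $n$.
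Put $\delta\coloneqq1/(6M)$.
\begin{lemma}\label{lem:local}
For each $p\in\cP$, there is a series $V(x,z)=\sum_{j\geq0}V_j(x)z^j$, independent of $m$, with the following properties.
\begin{enumerate}
\item The $V_j$ belong to $\bbZ_p[x]$, have degree at most $n-q/4$, and are not all divisible by $p$.
\item The coefficients of $V_j$ have absolute value at most $p^{O(1)-\delta j}$.
\item If $\xi\in\overline{\bbQ_p}$ is a root of $P_m$ outside $X_p(m)$, then $|T_m(\xi)|_p\leq p^{\delta/2}$ and $V(\xi,T_m(\xi))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The indices $n,\dots,m$ lie in one plateau, so the nonzero coefficients of $T_m$ are $p$-adic units.
By Lemma~\ref{lem:edge}, every root $\xi$ of $P_m$ satisfies $|T_m(\xi)|_p\leq p^{O(c)}\leq p^{\delta/2}$.
The point $(\xi,T_m(\xi))$ is a zero of
\[
\Phi(x,z)\coloneqq P_n(x)+a_nx^nz.
\]

We use the usual slope factorization (compare \cite[\S2.2]{Kedlaya}), with $z$ as a parameter.
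For $\lambda>0$, consider series in $z$ over $\bbQ_p[x]$, of bounded degree in $x$, with finite norm
\[
\Bigl\|\sum c_{ij}x^iz^j\Bigr\|\coloneqq\sup_{i,j}|c_{ij}|_p\lambda^ip^{\delta j}.
\]
Suppose that the term $a_kx^k$ \emph{dominates} $\Phi$, meaning that $\Phi/a_k=x^k+\Psi$ with $\|\Psi\|=\varepsilon\lambda^k$ and $\varepsilon<1$.
Consider the pairs $(W,W')$ with
\[
\deg_xW<k,\qquad\deg_xW'\leq n-k,\qquad\|W\|\leq\varepsilon\lambda^k,\qquad\|W'\|\leq\varepsilon.
\]
The map sending $(W,W')$ to the remainder and the quotient of $\Psi-WW'$ on division by $x^k$ is a contraction of this complete space, for the norm $\max(\lambda^{-k}\|W\|,\|W'\|)$.
Its fixed point gives
\[
\Phi=a_k(x^k+W)(1+W').
\]
Let $\Phi(\xi,\tau)=0$ with $|\tau|_p\leq p^{\delta/2}$.
If $|\xi|_p\leq\lambda$, then $|W'(\xi,\tau)|_p<1$, so $x^k+W$ vanishes at $(\xi,\tau)$.
If $|\xi|_p\geq\lambda$, then $|W(\xi,\tau)|_p<|\xi|_p^k$, so $1+W'$ vanishes there.

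The point $(n,e(n))$ lies more than $\delta$ above $\cL$.
Indeed, the vertical distance is at least $1$ if $r=s$.
If $r\neq s$, it is at least $|\mu|(q/4-O(1))$, because the plateau extends for $q/4-O(1)$ steps on both sides of $n$ without passing below $\cL$.
Choose $\lambda_-<p^{\mu}<\lambda_+$ very close to $p^{\mu}$.
Then $a_\kappa x^\kappa$ dominates $\Phi$ for $\lambda=\lambda_+$, and if $r\neq s$, then $a_{\kappa-p}x^{\kappa-p}$ dominates for $\lambda=\lambda_-$.
We may also assume that $\lambda_\pm^n=p^{O(1)}$, and that no number in $[\lambda_-,\lambda_+]$ other than $p^{\mu}$ is the absolute value of a root of any $P_m$ under consideration.
With the corresponding factorizations, put
\[
V\coloneqq\begin{cases}x^\kappa+W_+&\text{if }r=s,\\(x^{\kappa-p}+W_-)(1+W'_+)&\text{if }r\neq s.\end{cases}
\]
Then (2) and (3) hold, and the degree in $x$ is at most $\kappa$ or $n-p$, respectively.
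At $z=0$, each factor has a coefficient of absolute value $1$.
By Gauss's lemma, $V$ has a coefficient of absolute value at least $1$.
Multiplying $V$ by a suitable nonnegative power of $p$, we obtain (1) as well.
\end{proof}

\subsection{Combining the local equations}
Let $g\in\{1,2\}$, and put
\[
K\coloneqq\lceil C_1H\rceil,\qquad\sigma\coloneqq\lfloor\delta K/2\rfloor,\qquad\ell_0\coloneqq\min_{p\in\cP}\lfloor q/4\rfloor\gg n,
\]
where $C_1$ is a large constant.
For $p\in\cP$, let $\widetilde V\coloneqq\sum_{j<K}V_j(x)z^j$.
By Lemma~\ref{lem:local}~(2), the coefficients of $V_j$ have absolute value at most $p^{-\sigma-\delta(j-K)}$ for $j\geq K$.
Thus $\widetilde V$ is nonzero modulo $p$.
Writing $|y|_p^+\coloneqq\max(1,|y|_p)$, we also have
\begin{equation}\label{eq:small}
|\widetilde V(\xi,\tau)|_p\leq p^{-\sigma}(|\xi|_p^+)^{n-\ell_0}(|\tau|_p^+)^K
\end{equation}
whenever $\xi$ is a root of $P_m$ outside $X_p(m)$ and $\tau=T_m(\xi)$.
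Without the factor $p^{-\sigma}$, this inequality holds for all $\xi$ and $\tau$.

Let $\Lambda$ be the lattice of integer polynomials in $x_1,z_1,\dots,x_g,z_g$ of degree less than $n$ in each $x_i$ and less than $2K$ in each $z_i$.
Its rank is $D\coloneqq(2Kn)^g$.
For $p\in\cP$, let $\Lambda_p$ consist of the $\Xi\in\Lambda$ such that
\begin{equation}\label{eq:congruence}
\Xi\equiv S\prod_{i=1}^g\widetilde V(x_i,z_i)\pmod{p^\sigma}
\end{equation}
for some integer polynomial $S$ of degree less than $\ell_0$ in each $x_i$ and less than $K$ in each $z_i$.
Multiplication by a polynomial that is nonzero modulo $p$ is injective modulo $p^\sigma$.
Hence
\[
[\Lambda:\Lambda_p]=p^{\sigma(D-(K\ell_0)^g)}\leq p^{(1-\eta)\sigma D}
\]
for a constant $\eta>0$ independent of $C_1$ and $c$.
By Minkowski's theorem, there is a nonzero $\Xi\in\bigcap_{p\in\cP}\Lambda_p$ whose coefficients have absolute value at most $\Pi^{(1-\eta)\sigma}$.
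Define
\[
F_g(x_1,\dots,x_g)\coloneqq(x_1\cdots x_g)^{2Kn}\,\Xi\bigl(x_1,U(x_1),\dots,x_g,U(x_g)\bigr).
\]
This is a polynomial of degree $O(Hn)$ in each variable.
It is nonzero, because the functions $x^iU(x)^j$ with $0\leq i<n$ have distinct orders $i-jn$ at $x=0$.

Let $\xi_1,\dots,\xi_g$ be roots of $P_m$ as in part $(g)$ of Claim~\ref{claim}.
For every $p\in\cP$ and every embedding $\overline{\bbQ}\to\overline{\bbQ_p}$, at least one $\xi_i$ lies outside $X_p(m)$.
If $g=1$, this holds because the elements of $X_p(m)$ have degree at least $\ell\geq\ell_0>cn$.
If $g=2$, the inertia group permutes transitively the parts that meet $X_p(m)$, so these parts cut $X_p(m)$ into pieces of equal size.
Their number divides $\ell$ and is at most $B$.
Since $\ell$ is prime to $B!$, the set $X_p(m)$ lies in a single part and cannot contain both $\xi_1$ and $\xi_2$.

Put $\tau_i\coloneqq U(\xi_i)=T_m(\xi_i)$ and $\zeta\coloneqq\Xi(\xi_1,\tau_1,\dots,\xi_g,\tau_g)$.
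By \eqref{eq:small} and \eqref{eq:congruence}, we have
\[
|\zeta|_p\leq p^{-\sigma}\prod_{i=1}^g(|\xi_i|_p^+)^n(|\tau_i|_p^+)^{2K}
\]
at every place above a prime $p\in\cP$.
The same bound holds with $p^{-\sigma}$ replaced by $1$ at the other finite places, and by $D\,\Pi^{(1-\eta)\sigma}$ at the infinite places.
If $\zeta\neq0$, the product formula gives
\begin{equation}\label{eq:product}
\eta\sigma\log\Pi\leq\log D+\sum_{i=1}^g\bigl(nh(\xi_i)+2Kh(\tau_i)\bigr).
\end{equation}
The left side is at least $c_2Kn$, with $c_2>0$ independent of $C_1$ and $c$.
Since $h(\xi_i)\leq H$ and $m-n\leq cn/H$, Lemma~\ref{lem:tail} and the assumptions on $H$ give $h(\tau_i)\ll cn\log(2/c)$.
The right side of \eqref{eq:product} is thus at most
\[
2\log(2Kn)+\Bigl(\frac{2}{C_1}+O\bigl(c\log(2/c)\bigr)\Bigr)Kn.
\]
This is less than $c_2Kn$ when $C_1$ is large, $c$ is small and $n$ is large.
Therefore $\zeta=0$, that is, $F_g(\xi_1,\dots,\xi_g)=0$.
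Claim~\ref{claim} and Theorem~\ref{thm:main}~(1) are now established.

\section{From irreducibility to the alternating group}
\subsection{An isolated inertia orbit}
Call an orbit of a permutation group \emph{isolated} if its length is prime to the length of every other orbit.
\begin{proposition}\label{prop:isolated}
Fix $\varepsilon>0$.
For all $m$ outside a set of upper density at most $\varepsilon$, there are $\gg m/(\log m)^2$ integers $\ell$ with $m\ll\ell<m$ and $\gcd(\ell,m)=1$ such that some subgroup of $G_m$ has an isolated orbit of length $\ell$.
\end{proposition}
\begin{proof}
The subgroups will be inertia groups, and the orbits will be the sets $X_p(m)$.
If $r\neq s$, then by Lemma~\ref{lem:edge} any admissible prime $p\nmid m$ will do, and there are $\gg m/\log m$ of these.

Let $r=s$.
We work in one residue class of $m$ modulo $M$.
The integers $t$ with $m-u'\equiv1\pmod M$ give an arithmetic progression of values of $u$ with difference $M^2$.
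By Dirichlet's theorem, we can fix such a $t$ for which $u$ is a divisor of $M^2$ times a prime $\pi>\max(M,1/\varepsilon)$.
We discard the $m\equiv u'\pmod\pi$, which make up a proportion less than $\varepsilon$ of the class.
For a large remaining $m$, consider the primes $p\equiv1\pmod{M^2}$ with $q/4\leq\ell\leq q/2$, where $\ell=m-u'-uq$.
Then $\ell$ is prime to $M\pi$, and
\begin{equation}\label{eq:ell}
M\ell=M(m-u')+u-up.
\end{equation}
Any prime $\varpi\nmid M\pi$ is odd, and it divides $\ell$ exactly when $p$ lies in one residue class modulo $\varpi$.
We apply the fundamental lemma of sieve theory, with the remainders bounded by the Bombieri--Vinogradov theorem \cite[Chapters 6 and 17]{IwaniecKowalski}.
This gives a constant $\eta>0$ and $\gg m/(\log m)^2$ such primes $p$ for which $\ell$ has no prime factor below $m^\eta$.
These primes are admissible for $m$, and they give distinct values of $\ell$.

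Take one of them, and suppose that a prime factor $\varpi$ of $\ell$ divides the length of an inertia orbit $Y\neq X_p(m)$.
The roots in $Y$ are integral and have the same reduction.
Let $\omega\in\bbQ_p^{\mathrm{ur}}$ be the Teichm\"uller representative of this reduction, and write
\[
P_m(\omega+y)=\sum_jb_jy^j.
\]
The numbers $\xi-\omega$ with $\xi\in Y$ belong to a single descending edge of the Newton polygon of this polynomial.
Let $\nu\geq|Y|\geq m^\eta$ be the length of this edge, and let $-w/\nu$ be its slope.
We assert that
\begin{equation}\label{eq:shape}
w=O(1),\qquad M\nu=ip+i'\quad\text{with integers }i,i'=O(1).
\end{equation}
For $\omega=0$, this follows from the description of $e(k)$ in Section~\ref{sec:edge}.

Let $\omega\neq0$.
With $\theta\coloneqq x\,d/dx$, put
\[
\cD\coloneqq\theta\prod_{j=1}^r(\theta+\beta_j-1)-x(\theta+1)\prod_{j=1}^r(\theta+\alpha_j).
\]
The recurrence for $a_k$ gives
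\[
\cD P_m=-(m+1)\prod_{j=1}^r(m+\alpha_j)\cdot a_mx^{m+1}.
\]
Evaluating at $\omega$, we see that $v_p(b_j)\leq O(1)$ for some $j\leq r+1$.
We also have $v_p(b_j)\geq-O(1)$ for all $j$.
The polygon therefore descends by only $O(1)$ to the right of $r+1$.
At least half of our edge lies there, so $w=O(1)$.

Next, $P_m$ is annihilated by the operator
\[
(\theta-m-1)\cD=\sum_{k=0}^{\rho}A_k(x)\frac{d^k}{dx^k},\qquad\rho\coloneqq r+2.
\]
Here $A_k\in\bbZ_p[x]$, and expanding the operator gives
\[
A_\rho(x)=x^\rho(1-x),\qquad A_{\rho-1}(1)=\gamma-\rho,\qquad\text{where }\gamma\coloneqq\sum_{j=1}^r(\beta_j-\alpha_j).
\]
Let $j\geq\rho$ be an endpoint of a descending edge, so that $v_p(b_{j'})>v_p(b_j)$ for all $j'<j$.
In the differential equation, take the coefficient of $y^{j-\rho}$ if $\omega\neq1$, and that of $y^{j-\rho+1}$ if $\omega=1$.
We find that
\[
A_\rho(\omega)\,j(j-1)\cdots(j-\rho+1)\,b_j\qquad\text{or}\qquad(\gamma-1-j)\,j(j-1)\cdots(j-\rho+2)\,b_j,
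\]
respectively, is an integral linear combination of the $b_{j'}$ with $j'<j$.
Since $A_\rho(\omega)$ is a unit for $\omega\neq1$, it follows that $j$ is congruent modulo $p$ to one of $0,1,\dots,\rho-1,\gamma-1$.
This is trivially true of endpoints $j<\rho$ as well.
As $\nu\leq m\ll p$, we obtain \eqref{eq:shape}.

The denominator $\nu'\coloneqq\nu/\gcd(\nu,w)$ of the slope divides $|Y|$, which is the ramification index of the roots in $Y$.
Since $|Y|/\nu'\leq w=O(1)$ and $\varpi\geq m^\eta$, the prime $\varpi$ divides $\nu$.
By \eqref{eq:ell} and \eqref{eq:shape}, it divides
\[
iM\ell+uM\nu=i\bigl(M(m-u')+u\bigr)+ui'.
\]
Here $i\neq0$, because $\nu$ is large.
The right side is thus one of $O(1)$ nonzero integers of size $O(m)$ that do not depend on $p$.
These integers and $m$ itself have altogether $O(1)$ prime factors $\varpi\geq m^\eta$, and each of those divides at most $m^{1-\eta}$ values of $\ell$.
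After we remove these values, $X_p(m)$ is isolated and $\gcd(\ell,m)=1$.
\end{proof}

\subsection{Identifying the group}
We use the following bound, whose proof is elementary.
\begin{theorem}[Pyber \cite{Pyber}]\label{thm:pyber}
A doubly transitive group of degree $m$ that does not contain $A_m$ has order at most $\exp(O((\log m)^3))$.
\end{theorem}
Fix $\varepsilon>0$, and fix $B\geq r+2$ so that the lengths in Proposition~\ref{prop:isolated} are at least $m/B$.
Let $m$ be a large integer for which that proposition holds, $P_m$ is irreducible, and $m$ is not $B$-split.
By Theorem~\ref{thm:main}~(1) and Proposition~\ref{prop:large}, this excludes a set of upper density at most $\varepsilon$.
Write $G\coloneqq G_m$, and let $X$ be one of the isolated orbits, belonging to a subgroup $I\leq G$.
For each root $\xi\notin X$, the stabilizer $I_\xi$ has index prime to $|X|$ in $I$, and so it is transitive on $X$.

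First, $G$ is primitive.
In a nontrivial system of blocks, the block size divides $m$, so it does not divide $|X|$.
Some block therefore meets $X$ and contains a root $\xi\notin X$.
This block is preserved by $I_\xi$, and so it contains $X$.
Then $m$ is $B$-split, which we have excluded.

Second, $G$ is doubly transitive, by an argument that goes back to Jordan.
Call a set $Y$ of roots \emph{homogeneous} if, for every root $\xi\notin Y$, it lies in one orbit of $G_\xi$.
The set $X$ is homogeneous.
So are the translates of a homogeneous set, and the union of two homogeneous sets that meet.
Let $Y$ be a proper homogeneous subset of maximal size.
Two distinct translates of $Y$ that meet must cover all the roots.
Such a pair exists by primitivity, and hence $|Y|>m/2$.
Any two translates therefore meet, and the complements of distinct translates are disjoint.
By primitivity, the complement of $Y$ is a single root $\xi$, and $G_\xi$ is transitive on the remaining roots.

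Finally, suppose that $G$ does not contain $A_m$.
By Theorem~\ref{thm:pyber}, its order has $O((\log m)^3)$ prime factors $\varpi$.
The number of divisors of $|G|$ not exceeding $m$ is then at most
\[
m^{3/4}\prod_{\varpi\text{ divides }|G|}\bigl(1-\varpi^{-3/4}\bigr)^{-1}\leq m^{3/4}\exp\bigl(O((\log m)^{3/4})\bigr).
\]
But each of the $\gg m/(\log m)^2$ orbit lengths in Proposition~\ref{prop:isolated} is such a divisor.
Hence $G$ contains $A_m$.
As $\varepsilon$ is arbitrary, Theorem~\ref{thm:main}~(2) follows.

\subsection*{Use of AI}
The proofs and the text of this paper were produced by the AI model Claude.
No step relies on machine computation.

\end{document}
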